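\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\Cmax}{\mathcal{C}^n_{\rm max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title[Moderate deviations in sparse random graphs]
{A short proof of the moderate deviation principles for sparse
Erd\H{o}s--R\'enyi random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We give an elementary proof of the moderate deviation principles for the size
of the largest component, the total number of components and the number of
components of a fixed size in $G(n,c/n)$. Up to negligible errors, the first two
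quantities are affine functions of two independent binomial variables. For the
third, adding or removing components gives an exact change of measure that
plays the role of Cram\'er's tilt. The proof covers the whole moderate range
$1\ll a_n\ll\sqrt n$.

\bigskip
\hrule
\tableofcontents
\hrule
\bigskip

\section{Introduction and main results}

Fix $c>0$. In the graph $G(n,c/n)$, each pair of vertices of
$[n]=\{1,\dots,n\}$ is an edge with probability $c/n$, independently of the
other pairs. Let $\Cmax$ be the size of its largest component, $t_n(k)$ the
number of its components of size $k$, and $C_n$ the number of all its
components. Let $T\in(0,1]$ solve $Te^{-T}=ce^{-c}$, and put
\[
\rho:=1-\frac Tc,\qquad h(k):=\frac{k^{k-2}c^{k-1}e^{-kc}}{k!}.
\]
For $c<1$ we have $T=c$ and $\rho=0$. For $c>1$ we have $T<1$ and
$e^{-c\rho}=1-\rho$.

The first order behaviour of these quantities goes back to Erd\H{o}s and
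R\'enyi~\cite{ER}; for their Gaussian fluctuations, see Pittel~\cite{Pit} and
Puhalskii~\cite{Puh}. The latter paper also proves moderate deviation
principles (MDPs) for $\Cmax$ and $C_n$, using a queueing process and
idempotent probability. Ameskamp and L\"owe~\cite{AL} treat $\Cmax$ by an
exploration process. Sun~\cite{Sun} obtains MDPs for all three quantities from
a conditioned compound Poisson process, and Yu and Sun~\cite{YS} extend that
method to multi-type graphs. This note gives a short proof of the main theorem
of~\cite{Sun}.

\subsection{Presentation of the results}

Let $1\ll a_n\ll\sqrt n$. We say that real random variables $X_n$ satisfy
${\rm MDP}(\sigma^2)$ if, for all closed $F\subset\R$ and all open
$O\subset\R$,
\begin{align*}
\limsup_{n\to\infty}\frac1{a_n^2}\log\P\Big(\frac{X_n}{a_n\sqrt n}\in F\Big)
&\le-\inf_{x\in F}\frac{x^2}{2\sigma^2},\\
\liminf_{n\to\infty}\frac1{a_n^2}\log\P\Big(\frac{X_n}{a_n\sqrt n}\in O\Big)
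&\ge-\inf_{x\in O}\frac{x^2}{2\sigma^2}.
\end{align*}
This is the strong MDP with speed $a_n^2$ and rate function $x^2/(2\sigma^2)$.

\begin{theorem}\label{main}
For every sequence $1\ll a_n\ll\sqrt n$, the following hold.
\begin{enumerate}
\item[(i)] If $c>1$, then $\Cmax-(1-\frac Tc)n$ satisfies
${\rm MDP}(\sigma^2)$ with
\[
\sigma^2=\frac{\frac Tc\left(1-\frac Tc\right)}{(1-T)^2}.
\]
\item[(ii)] If $c>0$ and $k\ge1$ is fixed, then $t_n(k)-h(k)n$ satisfies
${\rm MDP}(\sigma^2)$ with
\[
\sigma^2=h(k)+(c-1)k^2h(k)^2.
\]
\item[(iii)] If $c\ne1$, then $C_n-\frac Tc(1-\frac T2)n$ satisfies
${\rm MDP}(\sigma^2)$ with
\[
\sigma^2=\frac Tc\left(1+\frac{T(c-2)}{2c}\right).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem~1 of~\cite{Sun} without the hypothesis $a_n\gg\sqrt{\log n}$,
and with $c=1$ allowed in (ii). In the October 2023 version of~\cite{Sun}, the
rate function in (i) is misprinted as $\sigma^2x^2/2$. The bounds derived in
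Section~4.1 of that paper have $x^2/(2\sigma^2)$, as does~\cite{Puh}.
\end{remark}

\subsection{The method and its relation with earlier work}

For (i) and (iii) we explore the graph until the giant component is complete.
The time this takes is a linear function of one binomial variable, up to a small
error. What remains is subcritical, hence almost a forest, so its components are
counted by vertices minus edges. The edges supply a second binomial variable.

The exploration is that of Martin-L\"of~\cite{ML} and Karp~\cite{Karp}, with
the randomness attached to the vertices as in Sellke's construction of an
epidemic~\cite{Sel}. Linearising the exploration at the end of the giant
component is a known route to the central limit theorem: see Bollob\'as and
Riordan~\cite{BR} and, closest to our argument, Corujo, Lemaire and
Limic~\cite{CLL}. Liu and L\"owe~\cite{LL} follow this route on the moderate
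scale for hypergraphs, through an MDP for a martingale. Passing to the
subcritical remainder is the classical duality principle. Our simplification is
that one binomial tail bound controls every error term, for $\Cmax$ and $C_n$
together.

For (ii) we use the fact that deleting a component of size $k$ leaves a random
graph with $k$ fewer vertices. This size-bias relation is familiar from Stein's
method~\cite{Bar}. For isolated vertices, Stein's method and size biasing have
given tail bounds~\cite{Rai,GGR}. We iterate the relation about $a_n\sqrt n$
times, forwards for the upper tail and backwards for the lower tail. The forward
iteration is related to the high factorial moments of Gao and Wormald~\cite{GW}.
Changing the number of vertices at a fixed edge probability is the idea that
R\'ath~\cite{Rath} applies to the component of one vertex. We have not seen this
two-sided tilt used for $t_n(k)$.

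The proof in~\cite{Sun} relies on Stepanov's connectivity
asymptotics~\cite{Ste} and O'Connell's large deviation principle~\cite{OC}. We
need neither of them, and no limit theorem for processes or martingales.

\subsection*{Outline of the paper}
Section~\ref{sec:rep} sets up two representations, states one proposition about
each, and deduces Theorem~\ref{main}. The propositions are proved in
Sections~\ref{sec:expl} and~\ref{sec:tilt}. Section~\ref{sec:disc} comments on
the scope of the argument.

\subsection*{Notations and standard tools}
Throughout, $n$ is large, $\N=\{0,1,\dots\}$, and
\[
p:=c/n,\qquad q:=1-p,\qquad b:=a_n\sqrt n,
\]
so that $\sqrt n\ll b\ll n$ and $b^2/n=a_n^2$. We write $\bar X:=X-\E X$. A
sequence of events $A_n$ is \emph{negligible} if
$a_n^{-2}\log\P(A_n)\to-\infty$. Besides Cayley's formula and Chebyshev's
inequality, we quote three textbook results.
\begin{enumerate}
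\item[(A)] \emph{Bernstein's inequality} \cite[Theorem~2.1]{JLR}. For a
binomial variable $\xi$ and $x>0$,
\[
\P(|\bar\xi|\ge x)\le2\exp\Big(-\frac{x^2}{2\E\xi+2x/3}\Big).
\]
\item[(B)] \emph{The G\"artner--Ellis theorem} \cite[Theorem~2.3.6]{DZ}. If
$a_n^{-2}\log\E e^{u bX_n/n}\to\sigma^2u^2/2$ for all $u\in\R$, with
$\sigma^2>0$, then $X_n$ satisfies ${\rm MDP}(\sigma^2)$.
\item[(C)] \emph{Exponential equivalence} \cite[Theorem~4.2.13]{DZ}. Write
$X_n\approx X_n'$ if $\{|X_n-X_n'|>\delta b\}$ is negligible for every
$\delta>0$. In that case, if $X_n$ satisfies ${\rm MDP}(\sigma^2)$, so does
$X_n'$.
\end{enumerate}

\section{Two representations of the model}\label{sec:rep}

\subsection{A stopped exploration}

Let $c\neq1$, and set
\[
\eps:=(b/n)^{1/4},\qquad w:=\lceil\eps b\rceil.
\]
Since $\eps^3b=a_n^2/\eps=a_n^{7/4}n^{1/8}$, we have
\begin{equation}\label{scales}
\eps\to0,\qquad w=o(b),\qquad \eps^2w\gg a_n^2+\log n.
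\end{equation}
Take independent Bernoulli$(p)$ variables $(B_{t,v})_{t,v\in[n]}$ and an
independent copy $H$ of $G(n,p)$. Let $H_m$ be the subgraph of $H$ induced on
$[m]$.

We build a graph by treating one vertex at each step. Initially no vertex is
\emph{reached}. At step $t$, if there is no reached untreated vertex, declare
the smallest unreached vertex to be reached and call it a \emph{root}. Then
treat the smallest reached untreated vertex as follows. Join it to every
unreached $v$ with $B_{t,v}=1$; these vertices become reached. Decide its pairs
with the vertices that were already reached but untreated by fresh
Bernoulli$(p)$ variables.

Let $D_t$ be the number of reached vertices after step $t$. A component is
completed at step $t$ exactly when $D_t=t$. Stop after $\tau$ steps, where
\[
\tau:=\min\{t\ge w:D_t=t\}\quad\text{if }c>1,\qquad
\tau:=0\quad\text{if }c<1,
\]
and place a copy of $H_{n-\tau}$ on the $n-\tau$ unreached vertices. Each pair
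is decided once, by a Bernoulli$(p)$ variable independent of the earlier
decisions. The resulting graph is therefore $G(n,p)$.

For $0\le t\le n$, define
\[
Y_t:=\#\{v\in[n]:B_{s,v}=1\text{ for some }s\le t\},\qquad
Z_t:=\#\{\text{edges of }H_t\}.
\]
The processes $Y$ and $Z$ are independent. For $s\le t$,
\begin{equation}\label{incr}
Y_t-Y_s\sim\Bin(n,q^s-q^t),\qquad
Z_t-Z_s\sim\Bin\big(\tbinom t2-\tbinom s2,p\big),
\end{equation}
and both means are at most $c(t-s)$.

\begin{lemma}\label{det}
Let $c>1$. The $\tau$ treated vertices form at most $w$ components, one of which
has more than $\tau-w$ vertices. Moreover $Y_\tau\le\tau\le Y_\tau+w$.
\end{lemma}

\begin{proof}
By the definition of $\tau$, roots are created only at steps $t\le w$. This
gives the first claim. Exactly $\tau$ vertices are reached. Every vertex counted
by $Y_\tau$ is among them, and every other reached vertex is a root.
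\end{proof}

Put $\ell:=\lfloor\rho n\rfloor$ and
\[
U:=\bar Y_\ell,\qquad V:=\bar Z_{n-\ell}.
\]
These are independent centred binomial variables, and $U=0$ when $c<1$.

\begin{prop}\label{lin}
We have
\begin{align*}
\Cmax&\approx\rho n+\frac U{1-T}&&\text{if }c>1,\\
C_n&\approx\frac Tc\Big(1-\frac T2\Big)n-U-V&&\text{if }c\ne1.
\end{align*}
\end{prop}

\subsection{Adding and removing components}

Fix $c>0$ and $k\ge1$. Keeping $p=c/n$, let $N_m$ be the number of components of
size $k$ in $G(m,p)$, and let $\lambda_m:=\E N_m$. Thus $N_n=t_n(k)$. For
$j\in\N$ and an integer $r$ with $k|r|\le n/2$, define
\[
R_r(j):=\prod_{0\le i<r}\frac{j-i}{\lambda_{n-ki}}\quad(r\ge0),\qquad
R_r(j):=\prod_{r\le i<0}\frac{\lambda_{n-ki}}{j-i}\quad(r<0).
\]
As a function on $\N$, $R_r$ is nonnegative. It is nondecreasing if $r\ge0$ and
decreasing if $r<0$.

\begin{lemma}\label{com}
For all $j\in\N$,
\begin{equation}\label{tilt}
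\P(N_{n-kr}+r=j)=R_r(j)\,\P(N_n=j).
\end{equation}
\end{lemma}

\begin{proof}
Given that a fixed set of $k$ vertices is a component of $G(m,p)$, the other
vertices span a copy of $G(m-k,p)$. Summing over all such sets gives, for every
integer $j$,
\begin{equation}\label{bias}
j\,\P(N_m=j)=\lambda_m\,\P(N_{m-k}=j-1).
\end{equation}
With $Q_i:=\P(N_{n-ki}+i=j)$, this says $(j-i)Q_i=\lambda_{n-ki}Q_{i+1}$.
Iterate upwards or downwards from $i=0$.
\end{proof}

Write $h:=h(k)$ and $\kappa:=(c-1)k^2h$. From $k^k/k!\le e^{k-1}$ we get
$k^2h\le(ce^{1-c})^{k-1}e^{-c}<1$, so $1+\kappa>0$. The variance in
Theorem~\ref{main}(ii) is $\sigma_k^2:=h(1+\kappa)$.

\begin{prop}\label{asy}
Fix $x\ne0$ and let $r:=\lfloor xb/(1+\kappa)\rfloor$. Then
\begin{equation}\label{conc}
\frac{N_{n-kr}+r-hn}{b}\to x\quad\text{in probability}.
\end{equation}
Moreover, uniformly over integers $j=hn+yb$ with $y$ in a bounded set,
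\begin{equation}\label{ratio}
\frac1{a_n^2}\log R_r(j)=\frac{xy-x^2/2}{\sigma_k^2}+o(1).
\end{equation}
\end{prop}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of (i) and (iii)]
If $X$ is a sum of independent centred variables bounded by $1$ in absolute
value, Taylor's formula gives
$\log\E e^{\theta X}=\frac12\theta^2(1+O(|\theta|))\Var X$ as $\theta\to0$. By
(B), such sums satisfy ${\rm MDP}(\sigma^2)$ whenever
$\Var X/n\to\sigma^2>0$. Now $1-q^\ell\to\rho$ and $(n-\ell)/n\to T/c$, so
\[
\frac{\Var U}n\to\frac Tc\Big(1-\frac Tc\Big),\qquad
\frac{\Var V}n\to\frac{T^2}{2c}.
\]
Hence $U/(1-T)$ satisfies the MDP in (i), and $-U-V$ satisfies the MDP in (iii).
Proposition~\ref{lin} and (C) finish the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $x\neq0$, and take $r$ as in Proposition~\ref{asy}.

\emph{Upper bound.} Let $x>0$ and $j_0:=\lceil hn+xb\rceil$. Sum~\eqref{tilt}
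over $j\ge j_0$. Since $R_r$ is nondecreasing,
\[
\P(N_n\ge hn+xb)\le\frac1{R_r(j_0)}
=\exp\Big(-a_n^2\,\frac{x^2}{2\sigma_k^2}+o(a_n^2)\Big).
\]
For $x<0$, summing over $0\le j\le\lfloor hn+xb\rfloor$ gives the same bound for
$\P(N_n\le hn+xb)$, because $R_r$ is then decreasing. A closed set avoiding $0$
lies in the half-lines that start at its nearest points on either side of $0$,
so the upper bound holds for it. For a set containing $0$ the bound is trivial.

\emph{Lower bound.} Let $\delta>0$ and $J:=\{j\in\N:|j-hn-xb|<\delta b\}$. Sum
\eqref{tilt} over $J$, and use \eqref{conc} and~\eqref{ratio}:
\[
\P(N_n\in J)\ge\frac{\P(N_{n-kr}+r\in J)}{\max_{j\in J}R_r(j)}
\ge\exp\Big(-a_n^2\,\frac{x^2/2+|x|\delta}{\sigma_k^2}+o(a_n^2)\Big).
\]
For an open set $O$, apply this at any $x\in O\setminus\{0\}$ and let
$\delta\to0$. Removing $0$ from $O$ does not change the infimum of the rate
function.
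\end{proof}

\section{Asymptotic behaviour of the exploration}\label{sec:expl}

\subsection{Basic estimates}

By (A), every binomial variable $\xi$ satisfies
\begin{equation}\label{bern}
\P\big(|\bar\xi|>\eps(\E\xi+w)\big)\le2e^{-\eps^2w/3}.
\end{equation}
By~\eqref{scales}, a union of $O(n^2)$ events obeying this bound is negligible.
Let $\beta:=1$ if $c<1$, and fix $\beta\in(T/c,1/c)$ if $c>1$. In both cases
$\beta c<1$.

\begin{lemma}\label{good}
Outside a negligible event, the following hold.
\begin{enumerate}
\item[(a)] For all $0\le s,t\le n$, both $|\bar Y_t-\bar Y_s|$ and
$|\bar Z_t-\bar Z_s|$ are at most $\eps(c|t-s|+w)$.
\item[(b)] For all $m\le\beta n$, no component of $H_m$ has more than $w$
vertices, and the number of components is $m-Z_m+S_m$ with
$0\le S_m\le(c+1)w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{incr} and~\eqref{bern}.

In (b), $S_m$ is the number of edges of $H_m$ outside a spanning forest. Both
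$S_m$ and the largest component size are nondecreasing in $m$, so we may take
$m=\lfloor\beta n\rfloor$.

Explore $H_m$ from a given vertex. If its component has more than $w$ vertices,
then the first $w$ steps find at least $w$ edges in at most $wm$ trials. This has
probability at most $\P(\Bin(wm,p)\ge w)$. The mean is at most $\beta cw$ and
$\beta c<1$, so \eqref{bern} applies for large $n$. A union bound over the
vertices proves the first claim.

Next reveal the pairs of $[m]$ in a fixed order. Call a pair \emph{internal} if
the edges revealed before it already connect its ends. Then $S_m$ is the number
of internal pairs that are edges. If no component has more than $w$ vertices,
there are at most $nw$ internal pairs. Whether a pair is internal is known before
it is revealed. So the number of edges among the first $nw$ internal pairs is
stochastically dominated by $\Bin(nw,p)$, whose mean is $cw$. By~\eqref{bern},
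it exceeds $(c+1)w$ only on a negligible event.
\end{proof}

\subsection{On the largest component and the total number of components}

\begin{proof}[Proof of Proposition~\ref{lin}]
We work on the event where (a) and (b) hold. All the $o$ and $O$ bounds below are
uniform on this event. Let $\Delta:=\tau-\ell$. We first show that
\begin{equation}\label{delta}
\Delta=o(n),\qquad \Delta=\frac U{1-T}+o(|U|+b).
\end{equation}
For $c<1$ this is trivial, as $\Delta=U=0$. For $c>1$, let
$f(x):=1-e^{-cx}-x$. This function is strictly concave, with $f(0)=f(\rho)=0$
and $f'(\rho)=T-1$. Since $\E Y_t-t=nf(t/n)+O(1)$, Lemma~\ref{det} gives
\begin{equation}\label{root}
-w-O(1)\le nf(\tau/n)+\bar Y_\tau\le O(1).
\end{equation}
We have $\tau\ge w\to\infty$, so (a) with $s=0$ gives $\bar Y_\tau=o(\tau)$. The
upper bound in \eqref{root} then yields $f(\tau/n)\le o(\tau/n)$. As $f(x)/x$ is
bounded below by a positive constant on $(0,\rho/2]$, this forces
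$\tau>\rho n/2$. By~\eqref{root} we also have $f(\tau/n)=o(1)$. Hence
$\tau/n=\rho+o(1)$, that is, $\Delta=o(n)$.

The mean value theorem and (a) now give
\[
nf(\tau/n)=-(1-T+o(1))\Delta+O(1),\qquad
\bar Y_\tau=U+o(|\Delta|+w).
\]
Inserting these in~\eqref{root}, we get $(1-T+o(1))\Delta=U+O(w)$. This proves
\eqref{delta}.

In both regimes, put $m:=n-\tau=\frac Tcn-\Delta+O(1)$. Then $m\le\beta n$, so
Lemma~\ref{det} and (b) give
\[
\Cmax=\tau+O(w),\qquad C_n=m-Z_m+O(w).
\]
By (a), $Z_m=cm^2/(2n)+V+o(|\Delta|+w)$. Since $\Delta=o(n)$,
\[
m-\frac{cm^2}{2n}
=\frac Tc\Big(1-\frac T2\Big)n-(1-T+o(1))\Delta+O(1).
\]
Together with \eqref{delta} and $w=o(b)$, these relations yield
\begin{align*}
\Cmax&=\rho n+\frac U{1-T}+o(|U|+b),\\
C_n&=\frac Tc\Big(1-\frac T2\Big)n-U-V+o(|U|+b).
\end{align*}
Finally, fix $\delta,M>0$. For large $n$, these errors can exceed $\delta b$ only
if $|U|>Mb$. By (A), that event has probability at most $2e^{-M^2a_n^2/3}$. As
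$M$ is arbitrary, the proposition follows.
\end{proof}

\section{Asymptotic behaviour of the change of measure}\label{sec:tilt}

\begin{proof}[Proof of Proposition~\ref{asy}]
By Cayley's formula, $G(k,p)$ is connected with probability
$k^{k-2}p^{k-1}(1+O(1/n))$. Multiplying by $\binom mkq^{k(m-k)}$ gives
$\lambda_m$. Thus, uniformly for $i=O(b)$,
\begin{equation}\label{mean}
\lambda_{n-ki}=hn\Big(1-\frac{ki}n\Big)^ke^{ck^2i/n}+O(1)
=hn+\kappa i+O(b^2/n).
\end{equation}

Let $m:=n-kr$. By~\eqref{mean}, the mean of $N_m+r$ is
$hn+(1+\kappa)r+o(b)=hn+xb+o(b)$. By~\eqref{bias},
$\E[N_m(N_m-1)]=\lambda_m\lambda_{m-k}$. The first expression in \eqref{mean}
shows that $\lambda_{m-k}-\lambda_m=O(1)$, so
\[
\Var N_m=\lambda_m(1+\lambda_{m-k}-\lambda_m)=O(n)=o(b^2).
\]
Chebyshev's inequality gives~\eqref{conc}.

For $j=hn+yb$ with $y$ bounded, and $|i|\le|r|$, \eqref{mean} gives
\[
\log\frac{j-i}{\lambda_{n-ki}}=\frac{yb-(1+\kappa)i}{hn}+O(b^2/n^2).
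\]
Summing over $i$, we obtain for either sign of $r$
\[
\log R_r(j)=\frac{ryb-(1+\kappa)r(r-1)/2}{hn}+O(b^3/n^2).
\]
Since $r=xb/(1+\kappa)+O(1)$ and $b^3/n^2=o(a_n^2)$, this is~\eqref{ratio}.
\end{proof}

\section{Discussion}\label{sec:disc}

The condition $a_n\gg\sqrt{\log n}$ is not needed because union bounds are taken
only over events of probability $O(\exp(-n^{1/8}/3))$, and no point probability
has to be estimated.

Proposition~\ref{lin} also explains the variance in (iii). The term $T^2/(2c)$
comes from the edges of the subcritical remainder. The term $\rho(1-\rho)$ comes
from its random number of vertices.

We have kept to the three statements of~\cite{Sun}. The results of~\cite{Puh} go
further in other directions. They include $C_n$ at $c=1$, the excess edges of
the giant component, and large deviations, none of which is treated here.

\end{document}
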